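\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{WM}{The Waldschmidt--Masser theorem}

\theoremstyle{remark}
\newtheorem{Remarks}{Remarks}

\def\ep{\varepsilon}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\lcm{\operatorname{lcm}}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}

\begin{document}

\title[Harmonic numbers with maximal denominator]
{On the gaps between harmonic numbers with maximal denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be the set of positive integers $n$ for which the reduced
denominator of $H_n=1+\frac12+\dots+\frac1n$ equals $\lcm(1,2,\dots,n)$.
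Shiu conjectured that the number of elements of $\cA$ up to $x$ has order of
magnitude $x/\log x$. We disprove this conjecture by showing that, for every
$K>1$, there are arbitrarily large $x$ such that $[x,Kx]$ contains no element
of $\cA$. We also prove, in a quantitative form, that $\cA$ has lower density
zero, which Wu and Yan had obtained under an unproved consequence of
Schanuel's conjecture. Finally, we show that $\cA$ has a logarithmic density,
and that this density vanishes if and only if an explicit series over the
primes diverges. All results are unconditional. The proofs combine a $p$-adic
congruence for harmonic numbers with the Waldschmidt--Masser theorem on
matrices of logarithms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article is concerned with the cancellation that takes place when the
harmonic number $H_n=\sum_{j=1}^n\frac1j$ is brought to lowest terms. For a
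positive integer $n$, we write
\begin{equation}\label{eq:def}
H_n=\frac{c_n}{d_n},\qquad D_n=\lcm(1,2,\dots,n),\qquad q_n=\frac{D_n}{d_n},
\end{equation}
where $c_n$ and $d_n$ are coprime positive integers. Since $D_nH_n$ is an
integer, so is $q_n$, and in fact $q_n=\gcd(D_nH_n,D_n)$. We set
$$
\cA:=\{n\ge1: q_n=1\},\qquad A(x):=\#\{n\in\cA:n\le x\}.
$$
Thus $\cA$ is the set of $n$ for which the denominator of $H_n$ is as large as
it can be. Its first elements are $1,\dots,5$, then $9,\dots,17$, then
$27,\dots,32$. Throughout, $p$ and $\ell$ denote prime numbers, and $v_p$ is
the $p$-adic valuation.

The $p$-adic behaviour of $H_n$ was studied by Eswarathasan and
Levine~\cite{EL} and by Boyd~\cite{boyd}. For divisibility properties of
$d_n$, and for the comparison of consecutive denominators of harmonic sums, we
refer to \cite{doorn,WC1,WC2,yang}. Less is known about $\cA$. Erd\H os and
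Graham \cite[p.~34]{EG} asked whether $\cA$ and its complement are both
infinite; this is Problem~291 in~\cite{bloom}. For the complement the answer
is easily seen to be yes, while for $\cA$ the question is open.

Shiu~\cite{shiu} described $\cA$ by a sieve. Put
$$
\cE_p:=\{m:1\le m<p,\ p\mid c_m\},\qquad \cQ_p:=\{n\ge1:p\mid q_n\}.
$$
He showed that $n\in\cQ_p$ if and only if $n\ge p$ and the leading digit of
$n$ in base $p$ lies in $\cE_p$. He deduced that $\cQ_p$ has logarithmic
density
\begin{equation}\label{eq:delta}
\delta_p:=\frac1{\log p}\sum_{m\in\cE_p}\log\Big(1+\frac1m\Big).
\end{equation}
By analogy with the sieve of Eratosthenes, he then made the following
conjecture \cite[Sec.~1]{shiu}: {\em there are positive constants $K_1$ and
$K_2$ such that}
\begin{equation}\label{eq:shiu}
\frac{K_1x}{\log x}<A(x)<\frac{K_2x}{\log x}.
\end{equation}
We understand \eqref{eq:shiu} as an assertion about all sufficiently large
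$x$.

The obstacle in working with this sieve is that one has to control the leading
digits of $n$ in many bases at once. Kronecker's theorem gives such control
under the hypothesis that
\begin{equation}\label{eq:hyp}
\text{\em the numbers $1/\log p$, $p$ prime, are linearly independent over
$\Q$.}
\end{equation}
This hypothesis follows from Schanuel's conjecture, and it is unproved.
Assuming it, Wu and Yan~\cite{WY} showed that the complement of $\cA$ has
upper asymptotic density~$1$, and Shiu \cite[Theorem~4]{shiu} showed that
every product of distinct odd primes divides some $q_n$.

\medskip
Our main result requires no hypothesis. It shows that $\cA$ has gaps which are
arbitrarily long on the multiplicative scale.

\begin{theo}\label{thm:1}
Let $K>1$ and $M\ge1$ be real numbers. There is a number $L>1$, depending only
on $K$ and $M$, such that every interval $[X,LX]$ with $X\ge1$ contains an
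interval $[x,Kx]$ with the property that
$$
q_n>M\quad\text{for every integer }n\in[x,Kx].
$$
\end{theo}

\begin{coro}\label{cor:1}
Shiu's conjecture \eqref{eq:shiu} is false. More generally, if $\alpha>0$ and
$\beta\in\R$, then $A(x)/(x^\alpha(\log x)^\beta)$ does not stay between two
positive constants as $x\to\infty$.
\end{coro}

\begin{Remarks}\label{rem:1}
(a) The proof has two ingredients. The first is that {\em every} prime factor
$p$ of the numerator $c_k$ divides $q_n$ for all $n$ in $[kp^a,(k+1)p^a)$,
$a\ge1$. For example,
$$
c_2=3,\quad c_3=11,\quad c_4=5^2,\quad c_5=137,\quad c_6=7^2,\quad
c_7=3\cdot11^2.
$$
Hence, if $T$ is large and close in ratio to a power of each of $3$, $5$, $7$,
$11$ and $137$, then nearly all of $[2T,8T]$ is free of elements of $\cA$.
Finding such a $T$ is a homogeneous approximation problem, which Dirichlet's
theorem solves without any need for \eqref{eq:hyp}.

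\smallskip
(b) This argument leaves small neighbourhoods of the points $kT$ uncovered.
The second ingredient serves to cover them. It is a weak, but provable, form
of \eqref{eq:hyp}: a finite-dimensional $\Q$-vector space contains only
finitely many of the numbers $1/\log p$ (see Lemma~\ref{lem:span}).

\smallskip
(c) Corollary~\ref{cor:1} says that at least one of the two inequalities in
\eqref{eq:shiu} fails, whatever the constants are. The proof does not tell
which. Nor does it decide whether $\cA$ is infinite. If it is, then
Theorem~\ref{thm:1} shows that the ratio of consecutive elements of $\cA$ is
unbounded.
\end{Remarks}

Theorem~\ref{thm:1} implies that $\liminf A(x)/x=0$, so that the theorem of Wu
and Yan holds unconditionally. Our second result gives this with an explicit
rate. Its proof is elementary.

\begin{theo}\label{thm:2}
There are arbitrarily large real numbers $x$ such that, for all $M\ge1$,
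$$
\#\{n\le x:q_n\le M\}\le 35\,M\,x\,\frac{\log\log\log x}{\log\log x}.
$$
\end{theo}

Shiu remarked that the independence hypothesis in \cite[Theorem~4]{shiu} is
probably unnecessary. This is confirmed by a simpler argument of the same
kind.

\begin{prop}\label{prop:1}
Every product of distinct odd primes divides $q_n$ for infinitely many~$n$.
\end{prop}

The fluctuations in Theorem~\ref{thm:1} suggest measuring $\cA$ on the
logarithmic scale. Our last result shows that on this scale there is a limit,
and that the sieve predicts correctly whether the limit is zero.

\begin{theo}\label{thm:3}
The logarithmic density
$$
\delta(\cA)=\lim_{x\to\infty}\frac1{\log x}
\sum_{n\in\cA,\ n\le x}\frac1n
$$
exists. It equals $0$ if and only if $\sum_p\delta_p=\infty$, where $\delta_p$
is defined in \eqref{eq:delta}.
\end{theo}

\begin{Remarks}\label{rem:2}
(a) The existence of $\delta(\cA)$ is an analogue of the theorem of Davenport
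and Erd\H os~\cite{DE} on sets of multiples. The difference is that the sets
$\cQ_p$ are not known to be mutually independent.

\smallskip
(b) We are not able to decide whether $\sum_p\delta_p$ diverges. The elements
$p-1\in\cE_p$ alone contribute a convergent series. Heuristically, if an
integer $m<p-1$ lies in $\cE_p$ with probability about $1/p$, then $\delta_p$
has size $1/p$ on average, and so we expect divergence. Should the series
converge, Theorem~\ref{thm:3} would answer the question of Erd\H os and Graham
affirmatively.
\end{Remarks}

\section{Structure of the paper}

In Section~\ref{sec:outline}, we deduce Theorem~\ref{thm:1} and
Corollary~\ref{cor:1} from three lemmas. The first one is $p$-adic and is
proved in Section~\ref{sec:padic}. The second one is the only point at which
transcendence theory is needed; it is proved in Section~\ref{sec:span}. The
third one follows from standard facts on linear flows on tori, which are
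collected in Section~\ref{sec:aux}. Theorem~\ref{thm:2} and
Proposition~\ref{prop:1} are proved in Section~\ref{sec:thm2}, and
Theorem~\ref{thm:3} in Section~\ref{sec:log}.

\section{Outline of the proof of Theorem~\ref{thm:1}}\label{sec:outline}

This section contains the whole proof of Theorem~\ref{thm:1}, apart from the
proofs of Lemmas~\ref{lem:padic}--\ref{lem:return}. We begin with the source
of the cancellation in $H_n$. Part~(2) of the following lemma is
\cite[Theorem~2]{shiu}, and part~(3) is classical. Part~(1) extends one half
of Shiu's theorem to all prime factors of $c_k$, including those not exceeding
$k$.

\begin{lem}\label{lem:padic}
Let $p$ be a prime.
\begin{enumerate}
\item Let $k$, $a$ and $n$ be positive integers with $p\mid c_k$ and
$kp^a\le n<(k+1)p^a$. Then $q_n$ is divisible by a power of $p$ which is
larger than $k$.
\item We have $p\mid q_n$ if and only if $mp^a\le n<(m+1)p^a$ for some
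$m\in\cE_p$ and some integer $a\ge1$.
\item If $p$ is odd, then $p-1\in\cE_p$. Consequently, $p\mid q_n$ whenever
$(p-1)p^{b-1}\le n<p^b$ for some integer $b\ge2$.
\end{enumerate}
\end{lem}

For a finite set $S$ of primes, let $W(S)$ denote the $\Q$-vector space
spanned by the numbers $1/\log p$ with $p\in S$. The next lemma is our
substitute for \eqref{eq:hyp}.

\begin{lem}\label{lem:span}
Let $W$ be a $\Q$-vector subspace of $\R$ of finite dimension $d\ge1$. Then
there are at most $d(d-1)+1$ primes $p$ with $1/\log p\in W$.
\end{lem}

The third lemma is a form of Kronecker's theorem. The approximations are
homogeneous for the primes in $S$, on which no independence condition is
imposed.

\begin{lem}\label{lem:return}
Let $S$ be a finite non-empty set of primes, let $r\ge0$, and let
$\ell_1,\dots,\ell_r$ be primes such that
$$
1/\log\ell_i\notin W(S\cup\{\ell_1,\dots,\ell_{i-1}\}),\qquad i=1,\dots,r.
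$$
Let $\gamma_1,\dots,\gamma_r\in\R$ and $\eta>0$. Then there is a number
$\lambda>0$ such that every closed interval of length $\lambda$ contains a
real number $t$ for which the inequalities
$$
|t-a_p\log p|<\eta\quad(p\in S),\qquad
|t+\gamma_i-b_i\log\ell_i|<\eta\quad(1\le i\le r)
$$
have a solution in integers $a_p$ and $b_i$.
\end{lem}

We now prove Theorem~\ref{thm:1}. By increasing $K$ and $M$, we may assume
that both are integers and at least $2$.

For $k\ge2$ we have $H_k>1$, and therefore $c_k>1$. For each integer $k$ with
$M\le k<KM$, we may thus choose a prime factor $p_k$ of $c_k$. These primes
need not be distinct. Let $S$ be the set which they form.

By Lemma~\ref{lem:span}, we can choose, one after the other, primes
$\ell_M,\ell_{M+1},\dots,\ell_{KM}$, all larger than $M$ and hence odd, such
that
$$
1/\log\ell_k\notin W(S\cup\{\ell_M,\dots,\ell_{k-1}\}),\qquad M\le k\le KM.
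$$
We put
$$
\ep_k:=\frac12\log\frac{\ell_k}{\ell_k-1},\qquad
\eta:=\frac12\min_{M\le k\le KM}\ep_k .
$$
By Lemma~\ref{lem:return}, there is a $\lambda>0$ such that every closed
interval of length $\lambda$ contains a number $t$ which satisfies, for
suitable integers $a_p$ and $b_k$,
\begin{align}
|t-a_p\log p|&<\eta\qquad(p\in S),\label{eq:t1}\\
|t+\log k+\ep_k-b_k\log\ell_k|&<\eta\qquad(M\le k\le KM).\label{eq:t2}
\end{align}
We fix $t_0>0$ so large that these inequalities, together with $t\ge t_0$,
force $a_p\ge1$ and $b_k\ge2$ for all $p$ and $k$.

Let $t\ge t_0$ satisfy \eqref{eq:t1} and \eqref{eq:t2}. We claim that
\begin{equation}\label{eq:claim}
q_n>M\quad\text{for every integer }n\in[Me^t,KMe^t].
\end{equation}
Given such an integer $n$, put $u=\log n-t$, so that
$\log M\le u\le\log(KM)$. There are two cases.

\medskip
{\sc Case 1}: $|u-\log k|\le\eta$ for some integer $k$ with $M\le k\le KM$.
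By \eqref{eq:t2}, we have
$$
|\log n+\ep_k-b_k\log\ell_k|<2\eta\le\ep_k .
$$
Hence $b_k\log\ell_k-2\ep_k<\log n<b_k\log\ell_k$, that is,
$$
(\ell_k-1)\ell_k^{b_k-1}<n<\ell_k^{b_k}.
$$
Lemma~\ref{lem:padic}(3) gives $\ell_k\mid q_n$, and so $q_n>M$.

\medskip
{\sc Case 2}: there is no such $k$. Then
$\log k+\eta<u<\log(k+1)-\eta$ for some integer $k$ with $M\le k<KM$. Write
$p=p_k$ and $a=a_p$. Since $\log n-a\log p=u+(t-a\log p)$, it follows from
\eqref{eq:t1} that
$$
kp^a<n<(k+1)p^a.
$$
Lemma~\ref{lem:padic}(1) gives $q_n>k\ge M$.

\medskip
This proves \eqref{eq:claim}. Now let $X\ge1$. We choose $t$ in
$[\log X+t_0,\log X+t_0+\lambda]$ satisfying \eqref{eq:t1} and \eqref{eq:t2},
and we put $x=Me^t$. Then $[x,Kx]\subset[X,LX]$ with $L=KMe^{t_0+\lambda}$,
and Theorem~\ref{thm:1} follows from \eqref{eq:claim}.

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $f(x)=x^\alpha(\log x)^\beta$, and suppose that
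$K_1f(x)\le A(x)\le K_2f(x)$ for all large $x$, with $K_1,K_2>0$. Choose $K>1$
with $K^\alpha>K_2/K_1$. By Theorem~\ref{thm:1} with $M=1$, there are
arbitrarily large $x$ with $A(Kx)=A(x)$. For these $x$ we obtain
$f(Kx)/f(x)\le K_2/K_1$. This is impossible, because $f(Kx)/f(x)$ tends to
$K^\alpha$.
\end{proof}

\section{Proof of Lemma~\ref{lem:padic}}\label{sec:padic}

Let $k$, $a$ and $n$ be positive integers with $kp^a\le n<(k+1)p^a$. The
multiples of $p^a$ not exceeding $n$ are $p^a,2p^a,\dots,kp^a$, so that
$$
p^aH_n-H_k=\sum_{\substack{1\le j\le n\\ p^a\nmid j}}\frac{p^a}{j}.
$$
Each term on the right has positive valuation. Hence
\begin{equation}\label{eq:cong}
v_p(p^aH_n-H_k)\ge1.
\end{equation}
This congruence is well known; for $a=1$ see \cite{boyd,EL} or
\cite[Eq.~(3.4)]{KR}, and for general $a$ see \cite[Sec.~3]{shiu}.

To prove (1), suppose that $p\mid c_k$. Then $v_p(H_k)\ge1$, and
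\eqref{eq:cong} gives $v_p(H_n)\ge1-a$. Since $a\ge1$, we get
$$
v_p(d_n)=\max\{0,-v_p(H_n)\}\le a-1.
$$
Let $b\ge0$ be the integer with $p^b\le k<p^{b+1}$. Then $n\ge p^{a+b}$, so
that $v_p(D_n)\ge a+b$. It follows that $q_n$ is divisible by $p^{b+1}$, which
is larger than $k$.

The ``if'' part of (2) is a special case of (1). Conversely, suppose that
$p\mid q_n$. Then $a:=v_p(D_n)$ is at least $1$, and $p^a\le n<p^{a+1}$. The
integer $m=\fl{n/p^a}$ satisfies $1\le m<p$, so that $p\nmid d_m$. If $m$ did
not belong to $\cE_p$, we would have $v_p(H_m)=0$. By \eqref{eq:cong}, this
would give $v_p(H_n)=-a$ and hence $p\nmid q_n$, a contradiction.

Finally, for odd $p$, the identity
$$
H_{p-1}=\sum_{j=1}^{(p-1)/2}\frac{p}{j(p-j)}
$$
shows that $p-1\in\cE_p$. The second assertion of (3) is then the case
$m=p-1$, $a=b-1$ of~(2).

\section{Proof of Lemma~\ref{lem:span}}\label{sec:span}

Let $\cL$ be the $\Q$-vector space of those complex numbers $z$ for which
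$e^z$ is algebraic. We use the following generalisation of the six
exponentials theorem, due to Waldschmidt~\cite{wald} and Masser~\cite{masser}.
We quote it in the form given in the introduction of~\cite{dasgupta}.

\begin{WM}
Let $B$ be a $d\times s$ matrix with entries in $\cL$ and of rank less than
$ds/(d+s)$. Then there are matrices $P\in\mathrm{GL}_d(\Q)$ and
$Q\in\mathrm{GL}_s(\Q)$ such that
$$
PBQ=\begin{pmatrix}B_1&0\\B_2&B_3\end{pmatrix},
$$
where the zero block has size $d'\times s'$ with $d'/d+s'/s>1$.
\end{WM}

The next lemma is a known consequence of this theorem; see
Emsalem~\cite{emsalem} and \cite[Chapter~11]{waldbook}. We include the short
deduction.

\begin{lem}\label{lem:ems}
Let $V$ be a complex vector subspace of $\C^d$ with $V\cap\Q^d=\{0\}$. If
$\mathbf v_1,\dots,\mathbf v_s\in V\cap\cL^d$ are linearly independent over
$\Q$, then $s\le d(d-1)$.
\end{lem}

\begin{proof}
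We argue by induction on $d$. If $d=1$, then $V=\{0\}$ and $s=0$.

Let $d\ge2$, and suppose that $s>d(d-1)$. This inequality is equivalent to
$d-1<ds/(d+s)$. The matrix $B$ with columns $\mathbf v_1,\dots,\mathbf v_s$
has rank at most $\dim V\le d-1$, so the Waldschmidt--Masser theorem applies
to it. Let $P$, $Q$, $d'$ and $s'$ be as in that theorem. The inequality
$d'/d+s'/s>1$ implies $d'\ge1$ and $s'\ge1$.

The last $s'$ columns of $PBQ$ are linearly independent over $\Q$, they lie in
$PV\cap\cL^d$, and their first $d'$ coordinates vanish. As they are non-zero,
the integer $d'':=d-d'$ satisfies $1\le d''<d$. Regard
$PV\cap(\{0\}^{d'}\times\C^{d''})$ as a subspace of $\C^{d''}$. It contains no
non-zero rational point, so the induction hypothesis gives
$s'\le d''(d''-1)$. On the other hand,
$$
s'>s\Big(1-\frac{d'}d\Big)=\frac{sd''}{d}>(d-1)d''.
$$
These two bounds contradict each other.
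\end{proof}

We can now prove Lemma~\ref{lem:span}. Let $\theta_1,\dots,\theta_d$ be a
basis of $W$ over $\Q$. Define a linear form on $\C^d$ by
$\Theta(z_1,\dots,z_d)=\theta_1z_1+\dots+\theta_dz_d$, and let $V$ be its
kernel. The independence of the $\theta_i$ means that $V\cap\Q^d=\{0\}$.

Let $p_0,p_1,\dots,p_s$ be distinct primes with $1/\log p_j\in W$. For each
$j$ there is a non-zero vector $\mathbf r_j\in\Q^d$ with
$\Theta(\mathbf r_j)=1/\log p_j$. We put
$$
\mathbf v_j:=(\log p_j)\,\mathbf r_j-(\log p_0)\,\mathbf r_0\in\cL^d,
\qquad j=1,\dots,s.
$$
Then $\Theta(\mathbf v_j)=1-1=0$, so that $\mathbf v_j\in V$.

These vectors are linearly independent over $\Q$. Indeed, suppose that
$\sum_{j=1}^sh_j\mathbf v_j=\mathbf 0$ with $h_j\in\Q$. Each coordinate of this
equation is a rational linear relation between $\log p_0,\dots,\log p_s$, and
by unique factorisation all its coefficients vanish. Looking at the
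coefficients of $\log p_j$, we get $h_j\mathbf r_j=\mathbf 0$, and hence
$h_j=0$, for $j=1,\dots,s$.

Lemma~\ref{lem:ems} now yields $s\le d(d-1)$, which is the assertion of
Lemma~\ref{lem:span}.

\section{Auxiliary lemmas}\label{sec:aux}

The material in this section is the classical theory of Kronecker and Weyl. We
give the proofs because the frequencies $1/\log p$ must be allowed to satisfy
linear relations.

For a finite non-empty set $S$ of primes, put
$$
\mathbb T_p:=\R/(\log p)\Z,\qquad \mathbb T_S:=\prod_{p\in S}\mathbb T_p .
$$
Let $\phi_S:\R\to\mathbb T_S$ be the diagonal homomorphism, and let $G_S$ be
the closure of its image. This is a compact group. We denote by $\mu_S$ its
Haar probability measure, viewed as a measure on $\mathbb T_S$. The characters
of $\mathbb T_S$ are the maps
$$
\chi_{\mathbf h}\big((t_p)_{p\in S}\big)
=\exp\Big(2\pi i\sum_{p\in S}\frac{h_pt_p}{\log p}\Big),\qquad
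\mathbf h=(h_p)_{p\in S}\in\Z^S,
$$
and $\chi_{\mathbf h}$ is trivial on $G_S$ if and only if
$\sum_{p\in S}h_p/\log p=0$.

\begin{lem}\label{lem:product}
If $\ell$ is a prime with $1/\log\ell\notin W(S)$, then
$G_{S\cup\{\ell\}}=G_S\times\mathbb T_\ell$. In particular,
$\mu_{S\cup\{\ell\}}$ is the product of $\mu_S$ and the uniform probability
measure on $\mathbb T_\ell$.
\end{lem}

\begin{proof}
In every integer relation $h_\ell/\log\ell+\sum_{p\in S}h_p/\log p=0$ we have
$h_\ell=0$. Therefore the same characters of $\mathbb T_{S\cup\{\ell\}}$ are
trivial on $G_{S\cup\{\ell\}}$ and on $G_S\times\mathbb T_\ell$. A closed
subgroup of a torus is the common kernel of the characters which are trivial
on it, so the two groups coincide.
\end{proof}

\begin{lem}\label{lem:syndetic}
Let $O$ be an open subset of $\mathbb T_S$ which meets $G_S$. Then
$\mu_S(O)>0$, and there is a $\lambda>0$ such that every closed interval of
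length $\lambda$ contains a number $t$ with $\phi_S(t)\in O$.
\end{lem}

\begin{proof}
For $g\in G_S$, the open set $O-g$ meets $G_S$, so it contains $\phi_S(u)$ for
some real $u$. In other words, the sets $O-\phi_S(u)$ cover $G_S$. By
compactness, finitely many of them do so, say those with $u=u_1,\dots,u_m$.
They all have the same measure, so that $\mu_S(O)\ge1/m$. Moreover, for every
real $y$ there is an index $j$ with $\phi_S(y+u_j)\in O$. We may thus take
$\lambda=1+2\max_j|u_j|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Let $S'=S\cup\{\ell_1,\dots,\ell_r\}$. Applying Lemma~\ref{lem:product} $r$
times, we obtain
$$
G_{S'}=G_S\times\mathbb T_{\ell_1}\times\dots\times\mathbb T_{\ell_r}.
$$
Hence $G_{S'}$ contains the point $g$ whose coordinate is $0$ at each $p\in S$
and $-\gamma_i$ at $\ell_i$. It remains to apply Lemma~\ref{lem:syndetic} to
$S'$ and to the set of points all of whose coordinates are at distance less
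than $\eta$ from those of $g$.
\end{proof}

The last lemma of this section is only needed for Theorem~\ref{thm:3}.

\begin{lem}\label{lem:weyl}
Let $B=\prod_{p\in S}B_p$, where each $B_p$ is a finite union of arcs of
$\mathbb T_p$. Then
$$
\lim_{T\to\infty}\frac1T\operatorname{meas}\{t\in[0,T]:\phi_S(t)\in B\}
=\mu_S(B).
$$
\end{lem}

\begin{proof}
The mean value of $\chi_{\mathbf h}(\phi_S(t))$ over $[0,T]$ equals $1$ if
$\chi_{\mathbf h}$ is trivial on $G_S$, and it tends to $0$ otherwise. In both
cases the limit is $\int\chi_{\mathbf h}\,d\mu_S$. Hence the image under
$\phi_S$ of the uniform probability measure on $[0,T]$ converges weakly to
$\mu_S$.

The group $G_S$ projects onto each circle $\mathbb T_p$, so every marginal of
$\mu_S$ is uniform. The boundary of $B$ is contained in a finite union of sets
obtained by fixing one coordinate. It therefore has $\mu_S$-measure zero, and
the lemma follows.
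\end{proof}

\section{Proofs of Theorem~\ref{thm:2} and Proposition~\ref{prop:1}}
\label{sec:thm2}

Neither of the two proofs in this section uses Lemma~\ref{lem:span}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $K\ge16$ be an integer. For $2\le k<K$, choose a prime factor $p_k$ of
$c_k$. Since $c_k=d_kH_k\le k!\,k\le K^K$, we have $\log p_k\le K^2$.

We apply Dirichlet's theorem on simultaneous approximation to the $K-2$
numbers $K/\log p_k$. It provides integers $u$ and $a_k$ with
$1\le u\le K^{4(K-2)}$ and $|uK/\log p_k-a_k|\le K^{-4}$. Writing $t=uK$ and
$\eta=K^{-2}$, we obtain
$$
|t-a_k\log p_k|\le\eta,\qquad 2\le k<K.
$$
As $t>\eta$, all the $a_k$ are positive. We put $T=e^t$ and $x=KT$. Then
$T\ge e^K$, so that $x$ tends to infinity with $K$. By
Lemma~\ref{lem:padic}(1),
\begin{equation}\label{eq:cover}
q_n>k\quad\text{whenever}\quad 2\le k<K\ \text{ and }\
kTe^{\eta}\le n<(k+1)Te^{-\eta}.
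\end{equation}

Now let $M\ge1$, and let $n$ be an integer with $(M+1)T\le n\le x$ and
$q_n\le M$. We claim that $n$ is at distance at most $2T/K$ from one of the
points $T,2T,\dots,KT$. This is clear if $n=x$. Otherwise, $k=\fl{n/T}$
satisfies $M<k<K$, and in particular $k\ge2$. By \eqref{eq:cover}, we must
have
$$
kT\le n<kTe^\eta\qquad\text{or}\qquad (k+1)Te^{-\eta}\le n<(k+1)T.
$$
Since $e^\eta-1\le2\eta$ and $1-e^{-\eta}\le\eta$, the claim follows.
Consequently,
\begin{equation}\label{eq:count}
\#\{n\le x:q_n\le M\}\le(M+1)T+K\Big(\frac{4T}K+1\Big)\le(M+6)T
\le\frac{7Mx}{K}.
\end{equation}

It remains to express $K$ in terms of $x$. We have
$K\le\log x=uK+\log K\le K^{5K}$. Thus $y:=\log\log x$ satisfies
$e<y\le5K\log K$. If $K<y$, this gives $K\ge y/(5\log y)$, and if $K\ge y$ the
same bound is trivial. Substituting it in \eqref{eq:count} completes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
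Let $S$ be a finite non-empty set of odd primes, let $P$ be its largest
element, and put $\eta=\frac13\log\frac P{P-1}$. By Lemma~\ref{lem:return}
with $r=0$, there are arbitrarily large $t$ such that $|t-a_p\log p|<\eta$ for
all $p\in S$, with integers $a_p\ge2$. If $t$ is large, there is an integer
$n$ with $t-2\eta<\log n<t-\eta$. For each $p\in S$, we then have
$a_p\log p-3\eta<\log n<a_p\log p$, and hence
$$
(p-1)p^{a_p-1}\le\frac{P-1}{P}\,p^{a_p}<n<p^{a_p}.
$$
By Lemma~\ref{lem:padic}(3), every $p\in S$ divides $q_n$.
\end{proof}

\section{The logarithmic density of $\cA$}\label{sec:log}

In this section we prove Theorem~\ref{thm:3}. For a set $\mathcal B$ of
positive integers and for $T>0$, let
$$
m_T(\mathcal B):=\frac1T\operatorname{meas}
\{t\in[0,T]:\fl{e^t}\in\mathcal B\}.
$$
The numbers $t$ with $\fl{e^t}=n$ form an interval of length
$\log(1+1/n)=1/n+O(1/n^2)$. Hence $\mathcal B$ has a logarithmic density if
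and only if $m_T(\mathcal B)$ converges as $T\to\infty$, and the density is
then the limit.

\subsection{First part: finitely many primes}
The intervals $[\log m,\log(m+1))$ with $m\in\cE_p$ are disjoint and contained
in $[0,\log p)$. Let $U_p$ be the image of their union in $\mathbb T_p$. Its
normalised measure is $\delta_p$. By Lemma~\ref{lem:padic}(2), for $t\ge0$ we
have
\begin{equation}\label{eq:Up}
\fl{e^t}\in\cQ_p\quad\Longleftrightarrow\quad
t\ge\log p\ \text{ and }\ (t\bmod\log p)\in U_p .
\end{equation}
At most $T/\log p$ of the intervals $[a\log p,(a+1)\log p)$ with $a\ge1$ meet
$[0,T]$. This gives the uniform bound
\begin{equation}\label{eq:uniform}
m_T(\cQ_p)\le\delta_p\qquad\text{for all $p$ and all $T>0$.}
\end{equation}

For a finite non-empty set $S$ of primes, let $\cA_S$ be the set of positive
integers which lie in none of the sets $\cQ_p$, $p\in S$. The conditions
$t\ge\log p$, $p\in S$, in \eqref{eq:Up} exclude only a bounded set of values
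of $t$. Lemma~\ref{lem:weyl} therefore yields
\begin{equation}\label{eq:alpha}
\lim_{T\to\infty}m_T(\cA_S)=\alpha_S,\qquad\text{where}\quad
\alpha_S:=\mu_S\Big(\prod_{p\in S}(\mathbb T_p\setminus U_p)\Big).
\end{equation}
We have $\alpha_S>0$. Indeed, $1\notin\cE_p$, so $U_p$ does not meet the open
arc $(0,\log2)$. The product of these arcs is open and contains $\phi_S(1/2)$,
and so it has positive measure by Lemma~\ref{lem:syndetic}.

In the same way, Lemmas~\ref{lem:product} and \ref{lem:weyl} give
\begin{equation}\label{eq:indep}
\lim_{T\to\infty}m_T(\cA_S\cap\cQ_\ell)=\alpha_S\delta_\ell
\qquad\text{if }1/\log\ell\notin W(S).
\end{equation}
Since $\log p/\log\ell$ is irrational for $p\ne\ell$, they also give
\begin{equation}\label{eq:pair}
\lim_{T\to\infty}m_T(\cQ_p)=\delta_p,\qquad
\lim_{T\to\infty}m_T(\cQ_p\cap\cQ_\ell)=\delta_p\delta_\ell\quad(p\ne\ell).
\end{equation}

\subsection{Second part: the case of divergence}
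Suppose that $\sum_p\delta_p=\infty$. We use the second moment method. Let $S$
be a finite set of primes with $\sigma:=\sum_{p\in S}\delta_p>0$, and let
$\omega_S(n)$ be the number of primes in $S$ which divide $q_n$. Expanding the
square and using \eqref{eq:pair}, we find that
$$
\lim_{T\to\infty}\frac1T\int_0^T\big(\omega_S(\fl{e^t})-\sigma\big)^2\,dt
=\sum_{p\in S}\delta_p(1-\delta_p)\le\sigma .
$$
The integrand equals $\sigma^2$ whenever $\fl{e^t}\in\cA$. Hence
$\limsup_{T\to\infty}m_T(\cA)\le1/\sigma$. As $\sigma$ can be made arbitrarily
large, $\delta(\cA)$ exists and equals $0$.

\subsection{Third part: the case of convergence}
Suppose now that $\sum_p\delta_p<\infty$. For every finite non-empty set $S$
of primes, we have
\begin{equation}\label{eq:sandwich}
m_T(\cA_S)-\sum_{\ell\notin S}m_T(\cA_S\cap\cQ_\ell)
\le m_T(\cA)\le m_T(\cA_S).
\end{equation}
By \eqref{eq:uniform} and \eqref{eq:alpha}, the upper and lower limits of
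$m_T(\cA)$ differ by at most $\sum_{\ell\notin S}\delta_\ell$. This can be
made arbitrarily small, so $\delta(\cA)$ exists.

To see that it is positive, choose a finite non-empty set $S_0$ of primes with
$\sum_{\ell\notin S_0}\delta_\ell\le\frac12$, and put
$$
S:=\{p:1/\log p\in W(S_0)\}.
$$
By Lemma~\ref{lem:span}, the set $S$ is finite. It contains $S_0$, and
$W(S)=W(S_0)$. Thus \eqref{eq:indep} holds for {\em every} prime
$\ell\notin S$. The bound \eqref{eq:uniform} allows us to let $T\to\infty$ in
\eqref{eq:sandwich} term by term, by dominated convergence. We obtain
$$
\delta(\cA)\ge\alpha_S\Big(1-\sum_{\ell\notin S}\delta_\ell\Big)
\ge\frac{\alpha_S}2>0 .
$$
This completes the proof of Theorem~\ref{thm:3}.

\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{bloom} T. F. Bloom, {\em Erd\H os Problem \#291},
{\tt https://www.erdosproblems.com/291}.

\bibitem{boyd} D. W. Boyd, {\em A $p$-adic study of the partial sums of the
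harmonic series}, Experiment. Math. {\bf 3} (1994), 287--302.

\bibitem{dasgupta} S. Dasgupta, {\em Ranks of matrices of logarithms of
algebraic numbers I: the theorems of Baker and Waldschmidt--Masser},
{\tt arXiv:2303.02037}.

\bibitem{DE} H. Davenport and P. Erd\H os, {\em On sequences of positive
integers}, Acta Arith. {\bf 2} (1936), 147--151.

\bibitem{doorn} W. van Doorn, {\em On the non-monotonicity of the denominator
of generalized harmonic sums}, {\tt arXiv:2411.03073}.

\bibitem{emsalem} M. Emsalem, {\em Sur les id\'eaux dont l'image par
l'application d'Artin dans une $\Z_p$-extension est triviale}, J. reine angew.
Math. {\bf 382} (1987), 181--198.

\bibitem{EG} P. Erd\H os and R. L. Graham, {\em Old and New Problems and
Results in Combinatorial Number Theory}, Monographies de L'Enseignement
Math\'ematique, vol.~28, Geneva, 1980.

\bibitem{EL} A. Eswarathasan and E. Levine, {\em $p$-integral harmonic sums},
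Discrete Math. {\bf 91} (1991), 249--257.

\bibitem{KR} C. Krattenthaler and T. Rivoal, {\em On the integrality of the
Taylor coefficients of mirror maps, II}, Commun. Number Theory Phys. {\bf 3}
(2009), 555--591.

\bibitem{masser} D. W. Masser, {\em On polynomials and exponential polynomials
in several complex variables}, Invent. Math. {\bf 63} (1981), 81--95.

\bibitem{shiu} P. Shiu, {\em The denominators of harmonic numbers},
{\tt arXiv:1607.02863}, 2016; revised version of July 2024.

\bibitem{wald} M. Waldschmidt, {\em Transcendance et exponentielles en
plusieurs variables}, Invent. Math. {\bf 63} (1981), 97--127.

\bibitem{waldbook} M. Waldschmidt, {\em Diophantine Approximation on Linear
Algebraic Groups}, Grundlehren Math. Wiss., vol.~326, Springer, Berlin, 2000.

\bibitem{WC1} B.-L. Wu and Y.-G. Chen, {\em On the denominators of harmonic
numbers}, C. R. Math. Acad. Sci. Paris {\bf 356} (2018), 129--132.

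\bibitem{WC2} B.-L. Wu and Y.-G. Chen, {\em On the denominators of harmonic
numbers, II}, J. Number Theory {\bf 200} (2019), 397--406.

\bibitem{WY} B.-L. Wu and X.-H. Yan, {\em On the denominators of harmonic
numbers. IV}, C. R. Math. Acad. Sci. Paris {\bf 360} (2022), 53--57.

\bibitem{yang} Q.-H. Yang, {\em On the denominators of signed harmonic sums},
{\tt arXiv:2610.26622}.

\end{thebibliography}

\end{document}
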